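# Strongly Disordered Spin Glasses at Positive Temperature: Counting Pure States with the Minimal Spanning Forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newman and Stein argued heuristically that the ground states of the highly disordered spin glass bound the number of low-temperature pure states of the Edwards-Anderson model. We prove three infinite-volume forms of this connection in every dimension. At fixed strong disorder and low temperature, the minimal spanning forest bounds the incongruence of all Gibbs states. As the disorder diverges, the metastates converge to an explicit limit. Finally, for a fixed law of independent couplings, a critical fraction of them infinite, the pure states at positive temperature correspond exactly to the highly disordered ground states. That model has two pure states in the plane and obeys the chaotic pairs picture in high dimensions.

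## I. Introduction

Theories of short-range spin glasses disagree about the number of pure states at low temperature. The droplet picture [1] allows one pair, and replica symmetry breaking [2] predicts mixtures of many. In the chaotic pairs picture [3] there are infinitely many pairs, but each large volume selects only one.

Newman and Stein [4] approached this question through Edwards-Anderson (EA) models with a disorder strength $\lambda$ that grows as the temperature falls. In a fixed volume, the Gibbs measure then concentrates on ground states of the highly disordered model [5,6]. These ground states have one free sign for each tree of the minimal spanning forest, which was thought to be connected for $d<8$. Assuming that the number of states cannot drop in the limit, Newman and Stein inferred that EA models have at most one physically relevant pair in those dimensions.

The forest is now better understood. Jackson and Read [7] argued that its critical dimension is six. Bai, Gu and Peres [8] proved that it has infinitely many trees for $d\ge7$ when critical percolation has mean-field decay. To our knowledge, the link to infinite-volume states at positive temperature has remained heuristic. We prove three results about that link.

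Theorem 1 concerns ordinary EA models at a fixed large $\lambda$ and a fixed low temperature. Every Gibbs state is determined by the spins on a set of small density. Up to a small error, two states can differ only on bonds that join different trees.

Theorem 2 finds the limit of the metastate as $\lambda\to\infty$, for every exponential scaling of the temperature. The volume may be sent to infinity first.

Theorem 3 replaces the bound proposed in [4] by an equality, for a fixed nearest-neighbor Hamiltonian with i.i.d. couplings. It classifies all pure states and identifies the metastate. We know of no earlier proof of the chaotic pairs picture at positive temperature for i.i.d. nearest-neighbor couplings on $\mathbb Z^d$.

These results do not decide whether an EA model with bounded couplings has at most one pair of pure states. Theorem 1 leaves a small error, and the model of Theorem 3 has infinite couplings.

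The metastate at $\lambda=\infty$ is discussed in [5,9]. We recall from [7] the idea that temperature acts in that limit by erasing weak bonds. Makowiec [10] proved a related strong-disorder limit for random spanning trees, and White and Fisher [11] gave a heuristic scenario with infinitely many states. Recent rigorous work on the ordered phase treats the limit $d\to\infty$ [12] and hierarchical lattices [13].

## II. The models

We work on the nearest-neighbor lattice $\mathbb Z^d$, $d\ge2$, and put $\Lambda_n(y)=y+\{-n,\dots,n\}^d$ and $\Lambda_n=\Lambda_n(0)$. Each bond $e=\{x,y\}$ has a label $U_e$, uniform on $[0,1]$, and a symmetric sign $\epsilon_e$. All of these are independent. We write $\sigma_e=\sigma_x\sigma_y$ and call $e$ *satisfied* if $\sigma_e=\epsilon_e$. The bonds with exactly one endpoint in a set $S$ form $\partial S$.

A bond is *$p$-open* if $U_e\le p$. For $p>p_c$ there is almost surely a unique infinite $p$-cluster $\mathcal C_p$ [14]. At $p_c$ all clusters are finite, a fact now known in every dimension [14,15]. Hence the density of $\mathcal C_p$ tends to zero as $p\downarrow p_c$.

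### A. The forest

The minimal spanning forest $F$ consists of the bonds that have the smallest label in $\partial S$ for some finite $S$. Almost surely the following hold.

**(F1)** A bond lies outside $F$ exactly when it has the largest label on some cycle [16].

**(F2)** Each finite $p$-cluster is spanned by its open forest bonds. This follows from (F1) by induction on the labels.

**(F3)** If two sites lie in the same tree and the same $p$-cluster, the forest path between them is $p$-open.

To prove (F3), let $e$ have the largest label on the path, and choose a finite $S$ with $e$ minimal in $\partial S$. If $e$ were closed, all of $\partial S$ would be closed, so the two sites would be on the same side of it. The path would then cross $\partial S$ again, at a larger label.

**(F4)** Every tree is infinite and has one end. This holds because critical clusters are finite [16].

Thus each site has a unique infinite path in $F$, its *ray*. Removing $e\in F$ cuts off a finite set $W_e$, and we write $e^-$ for the endpoint of $e$ in $W_e$. The map $e\mapsto e^-$ is injective. Since $e$ is the only forest bond in $\partial W_e$, it has the smallest label there.

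Let $\mathcal G$ be the set of configurations that satisfy every forest bond. These are the highly disordered ground states [5]. A *uniform* $\eta\in\mathcal G$ has an independent fair sign on each tree. Put
$$\iota=P(\text{two given neighbors lie in different trees}).$$

For $d=2$ the forest is connected [17], so $\iota=0$. For $d\ge7$, consider the condition
$$P_{p_c}(0\leftrightarrow x)\asymp|x|^{2-d}.\tag{MF}$$
It is known for $d\ge11$, and for sufficiently spread-out lattices when $d\ge7$ [18]. By [8, Theorem 1.2], it implies that $F$ has infinitely many trees, and that $0$ and $x$ share a tree with probability of order $|x|^{6-d}$.

### B. Two coupling laws

The Hamiltonian is $H=-\sum_eJ_e\sigma_e$, and $\beta$ is the inverse temperature.

**Model A** is the family of [4]:
$$J_e=\epsilon_e\,c_\lambda\,e^{-\lambda K_e}.$$
Here $c_\lambda>0$, the $K_e$ are i.i.d. with any continuous distribution function, and $U_e$ is the value of that function at $K_e$. The main example in [4] has $K_e=U_e$ and $c_\lambda=\lambda$.

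**Model B** has no parameter to send to infinity. Fix a decreasing $C^1$ function $\varphi$ on $(p_c,1]$ and set
$$J_e=\epsilon_e\,e^{\varphi(U_e)}\quad\text{if }U_e>p_c,\qquad J_e=\epsilon_e\cdot\infty\quad\text{if }U_e\le p_c.$$
Conflicts between infinite couplings are decided by their labels. Precisely, every forest bond with $U_e\le p_c$ must be satisfied, and $H$ sums over the bonds with $U_e>p_c$.

By (F2), each critical cluster has two allowed patterns. Model B is therefore an Ising model with finite couplings on the locally finite graph of critical clusters, and its Gibbs states are defined by the usual DLR equations. In a free or periodic box, we impose the constraints on the minimal spanning trees of the critical clusters of that box.

## III. Pure states and metastates

Call a set of sites *$\delta$-sparse* if its connected components are finite and its upper density is at most $\delta$. The *disagreement density* of two configurations is the upper density of bonds with $\sigma_e\ne\sigma'_e$. Two states are *incongruent* if this is positive for their samples.

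For $q>p_c$, every ray reaches $\mathcal C_q$, by Lemma 1 below. Given spins $\xi$ on $\mathcal C_q$, let $\hat\xi$ be the extension that satisfies the bonds of each ray up to its first site in $\mathcal C_q$.

**Theorem 1.** *Fix $\delta>0$ and $q\in(p_c,1)$. In Model A, for every sufficiently large $\lambda$ there is $\beta_0<\infty$ such that the following hold for almost all labels, all signs and all $\beta\ge\beta_0$.*

*(a) For every $\xi$ on $\mathcal C_q$, the remaining spins have exactly one Gibbs measure. Its samples agree with $\hat\xi$ outside a $\delta$-sparse set. In particular, each Gibbs state on $\mathbb Z^d$ is determined by its marginal on $\mathcal C_q$.*

*(b) If $q$ was chosen close enough to $p_c$, samples from any two Gibbs states have disagreement density at most $\iota+5\delta$.*

Next let $\rho_L$ be the Gibbs measure in $\Lambda_L$, symmetrized under the global spin flip. The boundary condition may be free, periodic, antiperiodic, or fixed independently of the couplings.

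We say that random measures $\rho$ *converge* to $\Gamma$ if $E[G\,\Phi(\rho)]\to E[G\,\Phi(\Gamma)]$ for every bounded measurable $G(U,\epsilon)$ and every weakly continuous $\Phi$. This is stable convergence. It extends to bounded test functions that are measurable in the disorder and continuous in the measure. A *metastate* [19] is the conditional law, given the disorder, of a subsequential limit of $\rho_L$.

For $\eta\in\mathcal G$, let $\Gamma_p^\eta$ be the law obtained by reversing $\eta$ on each $p$-cluster independently with probability $1/2$.

**Theorem 2.** *In Model A, let $\lambda\to\infty$ and $L\to\infty$ at any relative speed. Suppose that*
$$\lambda^{-1}\log(\beta c_\lambda)\to t\in[-\infty,\infty],$$
*and put $p=P(K_e<t)$. Then $\rho_L$ converges to $\Gamma_p^\eta$, with $\eta$ uniform on $\mathcal G$. The same limit holds for states drawn from any metastates at $(\lambda,\beta)$.*

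For $p\le p_c$ the limit does not depend on the choice of $\eta$. For $p>p_c$ it determines the pair $\pm\eta$, because every tree meets $\mathcal C_p$. The scaling of [4] has $p=1$, where the limit is $\frac12(\delta_\eta+\delta_{-\eta})$.

**Theorem 3.** *Fix $\delta>0$. There is a locally bounded function $s$ on $(p_c,1]$ such that the following hold in Model B whenever $\varphi\ge s$ and $-\varphi'\ge s$.*

*(a) For almost all labels, all signs and all $\beta\in[1,\infty)$, there is a bijection $\eta\mapsto\rho^\eta$ from $\mathcal G$ onto the set of pure states. Samples of $\rho^\eta$ agree with $\eta$ outside a $\delta$-sparse set.*

*(b) For each such $\beta$, with free or periodic boundary conditions, $\rho_L$ converges to $\frac12(\rho^\eta+\rho^{-\eta})$, with $\eta$ uniform on $\mathcal G$.*

Such functions $\varphi$ exist. Take a smooth, positive, decreasing $\psi\ge s$ and put $\varphi(u)=\psi(u)+\int_u^1\psi$.

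**Corollary.** *Under the hypotheses of Theorem 3, Model B has exactly two pure states for $d=2$. For $d\ge11$, and for $d\ge7$ under (MF), it has a continuum of pure states. In that case, if $\delta<\iota/8$, two independent draws from the metastate are almost surely incongruent pairs.*

## IV. Analysis

We first show that unsatisfied forest bonds affect only a sparse set, which gives Theorems 1 and 3(a). We then study how a boundary condition orients the different trees, which gives Theorems 2 and 3(b).

### A. Invasion and the scale of a bond

The invasion from $y$ starts with $\{y\}$ and repeatedly accepts the boundary bond of smallest label. It uses only forest bonds, so it accepts $e$ whenever $y\in W_e$. Once it contains a site of $\mathcal C_q$, it accepts only $q$-open bonds. In particular, the ray of a site in $\mathcal C_q$ stays in $\mathcal C_q$.

The next estimate follows the argument of Chayes, Chayes and Newman [17].

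**Lemma 1.** *For $q>p_c$, the probability that the invasion from $0$ accepts a label above $q$ after leaving $\Lambda_n$ is at most $Ce^{-cn}$, with $c,C>0$ depending on $q$ and $d$.*

*Proof.* For $d=2$, except with exponentially small probability, $\Lambda_n$ contains a circuit around $0$ that belongs to $\mathcal C_q$ [14]. The invasion must meet it.

For $d\ge3$, the Grimmett-Marstrand theorem [20] gives an $m$ such that $0$ percolates at level $q$ in $\{0,\dots,m\}\times\mathbb Z^{d-1}$ with some probability $a>0$. Fix one of the $2d$ directions and divide the half-space ahead of $0$ into such slabs. The first entry point into a slab, if it exists, is determined by bonds with an endpoint before that slab. Conditionally on those bonds, it percolates in the slab with probability $a$. The probability in the lemma is therefore at most $2d(1-a)^{\lfloor n/(m+1)\rfloor}$. ∎

Fix a large integer $n_0$, and call the numbers $n_0,2n_0,4n_0,\dots$ *scales*. A step of the invasion from $y$ has scale $n$ if $n$ is the least scale for which the set already invaded lies in $\Lambda_{2n}(y)$. A step of scale $n>n_0$ occurs after the invasion has left $\Lambda_n(y)$.

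For $e\in F$, let $n(e)$ be the largest scale at which $e$ is accepted from a starting point in $W_e$. Let $y_e$ be a starting point that attains it. With $n=n(e)$,
$$W_e\subset\Lambda_{2n}(e^-)\subset\Lambda_{4n}(y_e),\qquad|\partial W_e|\le2d(4n+1)^d.\tag{1}$$

Call $e$ *firm* if, with $n=n(e)$,
$$\beta|J_e|\ge e^n\quad\text{and}\quad|J_f|\le e^{-n}|J_e|\ \text{ for all }f\in\partial W_e\setminus\{e\}.\tag{2}$$
In Model B we use this term only when $U_e>p_c$. All bonds of $\partial W_e$ then have finite couplings, so reversing $W_e$ respects the constraints.

### B. A multiscale bound

In each model we will declare some pairs $(y,n)$ *defective*. The rule will be translation covariant and depend only on the labels of bonds touching $\Lambda_{4n}(y)$. A defect will have probability at most $2n^{-d-1}$. We call $\Lambda_{4n}(y)$ the box of the pair.

Independently, *mark* each pair $(y,n)$ with probability $n^{-d-1}$. A pair is *bad* if it is defective or marked. Let $\mathcal B$ be the union of the boxes of bad pairs.

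**Lemma 2.** *If $n_0$ is large enough, depending only on $d$ and $\delta$, then $\mathcal B$ is almost surely $\delta$-sparse.*

*Proof.* We use a recursion of the kind in [21]. Let $h(L)$ be the probability that bad boxes of scale at most $L/10$ cover a path from $\Lambda_L$ to the complement of $\Lambda_{2L}$. This event depends only on variables in $\Lambda_{3L}$. The expected number of bad boxes of scale above $L/10$ that meet $\Lambda_{21L}$ is at most
$$C'\sum_{\text{scales }n>L/10}(L+n)^dn^{-d-1}\le C/L.$$

A crossing counted by $h(10L)$ visits the sup-norm spheres of radii $10L$ and $20L$. Cover each sphere by a bounded number of translates of $\Lambda_L$ centered on it. Unless one of the larger boxes occurs, the event defining $h(L)$ holds around one center on each sphere. These two events are independent. Enlarging $C=C(d)$, we get
$$h(10L)\le Ch(L)^2+C/L.$$
Now $h(n_0)=0$. If $n_0\ge400C^2$, induction gives $h(L)\le20C/L$ for $L=10^jn_0$.

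So $\mathcal B$ crosses from $\Lambda_L$ to the complement of $\Lambda_{2L}$ with probability at most $21C/L$, and it has no infinite component. Also $P(0\in\mathcal B)=O(1/n_0)$, and the ergodic theorem bounds the density. ∎

From now on, fix labels for which the conclusion of Lemma 2 holds for almost all marks.

**Lemma 3.** *Let $\mathcal E$ be a set of forest bonds, each of which is firm or has $W_e$ inside a defective box. Let two measures satisfy the DLR equations in every $W_e$, $e\in\mathcal E$. Independent samples from them can be coupled with the marks so that $W_e\subset\mathcal B$ whenever $e\in\mathcal E$ is unsatisfied in either sample.*

*Proof.* Only firm bonds need attention. Reversing $W_e$ changes $\sigma_e$ and no other forest bond. Suppose that $e$ is firm and unsatisfied. For large $n_0$, (1) and (2) show that the reversal lowers $\beta H$ by at least
$$2\beta\Big(|J_e|-\sum_{f\in\partial W_e\setminus\{e\}}|J_f|\Big)\ge\beta|J_e|\ge e^{n(e)}.$$
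Condition on all other forest bonds in both samples. The probability that $e$ is unsatisfied in either is then at most $2\exp(-e^{n(e)})\le n(e)^{-d-1}$.

Reveal the firm bonds one at a time. The unsatisfied ones are dominated by the independent marks of the distinct pairs $(e^-,n(e))$. By (1), the box of such a pair contains $W_e$. ∎

We also use van den Berg's criterion [22]. Two Gibbs measures for the same nearest-neighbor specification on a locally finite graph coincide if independent samples almost surely have no infinite path of sites on which they differ.

### C. Ordinary models at fixed disorder

*Proof of Theorem 1.* For $n>n_0$, declare $(y,n)$ defective if a step of scale $n$ from $y$ accepts a label above $q$. Lemma 1 gives the required probability bound when $n_0$ is large.

Declare $(y,n_0)$ defective if either of the following holds among the bonds touching its box:

- two coupling magnitudes have a ratio between $e^{-n_0}$ and $e^{n_0}$;
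- some bond has $\beta_0|J_e|<e^{n_0}$.

The first event has probability at most $n_0^{-d-1}$ for large $\lambda$. For each such $\lambda$, so does the second when $\beta_0$ is large.

Let $\mathcal E=\{e\in F:e^-\notin\mathcal C_q\}$. For $e\in\mathcal E$, the set $W_e$ misses $\mathcal C_q$, because rays do not leave $\mathcal C_q$. If $n(e)=n_0$, then $e$ is firm or $(y_e,n_0)$ is defective.

Suppose instead that $n(e)>n_0$. The ray of $e^-$ contains a label above $q$. The invasion from $y_e$ accepts that label no earlier than it accepts $e$, hence at a scale $n'\ge n(e)$. Thus $(y_e,n')$ is defective, and its box contains $W_e$.

Lemma 3 therefore applies to any two Gibbs measures with boundary spins $\xi$. If $\sigma_x\ne\hat\xi_x$, some $e\in\mathcal E$ on the ray of $x$ is unsatisfied, so $x\in W_e\subset\mathcal B$. Both samples thus equal $\hat\xi$ outside $\mathcal B$, and van den Berg's criterion gives uniqueness. Existence follows from compactness. A Gibbs state on $\mathbb Z^d$, conditioned on its spins in $\mathcal C_q$, is almost surely such a measure. This proves (a).

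For (b), take neighbors $x,y$ in one tree, and let $z$ be the site where their rays meet. If $z\notin\mathcal C_q$, then $\hat\xi_x\hat\xi_y$ does not depend on $\xi$. The sets $\mathcal C_q$ decrease to the empty set as $q\downarrow p_c$. So for $q$ near $p_c$, the probability that $z$ exists and lies in $\mathcal C_q$ is below $\delta$.

By the ergodic theorem, any two extensions $\hat\xi$ then have disagreement density at most $\iota+\delta$. The sparse set of each sample adds at most $2\delta$. ∎

### D. All pure states of Model B

*Proof of Theorem 3(a).* Put $q_{n_0}=1$. By Lemma 1, we can choose levels $q_n>p_c$ tending to $p_c$ so slowly that a step of scale $n$ from a given site accepts a label above $q_n$ with probability at most $n^{-d-1}$.

Declare $(y,n)$ defective if this happens from $y$, or if two bonds touching its box have labels within $n^{-4d}$ of each other. The latter event has probability $O(n^{-2d})$, which is below $n^{-d-1}$ for large $n_0$. We require $\varphi\ge0$ and, for every scale $n$,
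$$-\varphi'\ge n^{4d+1}\quad\text{on }(p_c,\,q_n+n^{-4d}]\cap(p_c,1].\tag{3}$$

Let $\mathcal E$ consist of the forest bonds with label above $p_c$. Take $e\in\mathcal E$, put $n=n(e)$, and suppose that $(y_e,n)$ is not defective. Then $U_e\le q_n$, and every other $f\in\partial W_e$ has $U_f>U_e+n^{-4d}$. By (3),
$$\varphi(U_e)\ge\varphi(U_f)+n\ge n.$$
So $e$ is firm for all $\beta\ge1$, and Lemma 3 applies.

*Assigning a ground state.* In a sample $\sigma$ of any Gibbs state, each ray has only finitely many unsatisfied bonds. Otherwise $\mathcal B$ would contain the whole ray. Hence there is a unique $\eta(\sigma)\in\mathcal G$ that agrees with $\sigma$ far along every ray. It is tail measurable, and so is almost surely constant in a pure state.

*Uniqueness.* If $\sigma_x\ne\eta_x(\sigma)$, the ray of $x$ has an unsatisfied bond, so $x\in\mathcal B$. This gives the sparse-set assertion. By van den Berg's criterion, for each $\eta$ at most one Gibbs state has $\eta(\sigma)=\eta$ almost surely.

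*Existence.* Every ray has infinitely many bonds in $\mathcal E$, because critical clusters are finite. We can therefore exhaust $\mathbb Z^d$ by finite unions $V$ of sets $W_e$, $e\in\mathcal E$. Let $\rho_V$ be the Gibbs measure in $V$ with $\eta$ outside.

For each forest bond, either $W_e\subset V$ or both endpoints are outside $V$. Bonds of the second kind are satisfied, and Lemma 3 applies to the bonds in $\mathcal E$ of the first kind. For $v$ on the ray of $x$, this gives
$$\rho_V(\sigma_v\ne\eta_v)\le P(\mathcal B\text{ contains the ray from }x\text{ to }v\mid U).$$
The right side does not depend on $V$, and it tends to zero as $v$ moves out. Any limit of the $\rho_V$ is thus a Gibbs state $\rho^\eta$ with $\eta(\sigma)=\eta$ almost surely. Every component of a convex decomposition has the same property, so uniqueness shows that $\rho^\eta$ is pure. ∎

### E. Changing one coupling, and reversing trees

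Two facts about finite volumes will be used for both models. First, for a bond $f$ inside $\Lambda_L$,
$$\frac{\rho_L(\sigma_f=1)}{\rho_L(\sigma_f=-1)}=e^{2\beta(J_f+h_f)},$$
where $h_f$ is computed with $f$ deleted. In particular, $h_f$ is independent of $(U_f,\epsilon_f)$. This one-coupling device is familiar from an argument of Aizenman and Fisher; see [23].

Call $f$ *resonant* if $|J_f+h_f|<|J_f|/2$. Given $h_f$,
$$\text{resonance confines }\log|J_f|\text{ to an interval of length }\log3.\tag{4}$$
If $f$ is not resonant, and $s_f$ is the sign of $J_f+h_f$, then
$$\rho_L(\sigma_f\ne s_f)\le e^{-\beta|J_f|}.\tag{5}$$
In Model B we use this for bonds between different critical clusters of the box. For the other bonds, $\sigma_f$ is already deterministic.

Second, fix $R<L-1$ and a union $T$ of trees, chosen as a function of the labels. Put $S=T\cap\Lambda_R$. Obtain $\epsilon'$ from $\epsilon$ by reversing the signs of those bonds of $\partial S$ that lie inside $\Lambda_R$. These bonds join different trees. Obtain $\epsilon''$ from $\epsilon'$ by reversing all signs on $\partial S$.

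Write $\rho_L'$ and $\rho_L''$ for the corresponding Gibbs measures, and $\theta_S$ for reversal of the spins in $S$. Given the labels, the three sign fields have the same law. The last change is a gauge transformation, so
$$\epsilon''=\epsilon\ \text{ inside }\Lambda_R,\qquad\rho_L''=\theta_S\rho_L'.\tag{6}$$

### F. The limit of the metastate

*Proof of Theorem 2.* In this proof "open" means $p$-open. Almost surely, $\beta|J_e|$ tends to infinity on open bonds and to zero on closed bonds. Also $|J_e|/|J_f|\to0$ whenever $U_e>U_f$.

Limits below are in probability over the disorder. A limit that holds for each fixed bond also holds simultaneously on any finite set of bonds determined by the labels.

*Step 1: each volume selects one pattern.* By (4) and the continuity of the law of $K_f$, a fixed bond is resonant with probability tending to zero. By (5), every open bond $f$ therefore freezes to the value $s_f$.

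If $e$ is an open forest bond, choose a finite $S$ with $e$ minimal in $\partial S$. Reversing $S$ gives
$$\rho_L(\sigma_e\ne\epsilon_e)\le\exp\Big[-2\beta\Big(|J_e|-\sum_{f\in\partial S\setminus\{e\}}|J_f|\Big)\Big]\to0.$$

Fix $R$. Join each two sites of $\Lambda_R$ in the same cluster by an open path. When they share a tree, use the forest path, as (F3) permits. With $\rho_L$-probability tending to one, the spins of $\Lambda_R$ in each cluster then follow a single pattern, up to one sign per cluster.

Choose $\zeta\in\mathcal G$, tree by tree, to match this pattern on the infinite cluster, if there is one. By (F2), $\zeta$ also matches it up to sign on each finite cluster.

Reversing a finite cluster changes Gibbs weights by a factor tending to one, because its boundary is closed. The global flip is an exact symmetry, and at most one cluster is infinite. The cluster signs are therefore asymptotically independent and fair. In total variation on $\Lambda_R$,
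$$\|\rho_L-\Gamma_p^\zeta\|\to0.\tag{7}$$
Here $\zeta$ may depend on all the couplings and parameters.

*Step 2: the sign of a non-forest bond has no effect.* Reverse $\epsilon_e$ for some $e\notin F$. We claim that $\rho_L$ changes by $o(1)$ in total variation. This is immediate if $e$ is closed.

If $e$ is open, (F1) gives a cycle through $e$ whose other bonds $f$ have smaller labels. The reversal changes each $h_f$ by at most $2|J_e|=o(|J_f|)$. With probability tending to one, no such $f$ is resonant in either system, and each freezes to the same value in both.

Since $\sigma_e$ is the product of these $\sigma_f$, it too freezes to the same value in both systems. The two measures agree when conditioned on $\sigma_e$, which proves the claim. Applying it to finitely many bonds in turn gives $\|\rho_L'-\rho_L\|\to0$.

*Step 3: the tree signs are uniform.* By approximation, it suffices to treat $G$ depending on the labels and on the signs inside $\Lambda_R$, and $\Phi$ depending on the marginal in $\Lambda_R$. By (6) and Step 2,
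$$E[G\,\Phi(\rho_L)]=E[G\,\Phi(\rho''_L)]=E[G\,\Phi(\theta_T\rho_L)]+o(1).$$

Number the trees that meet $\Lambda_R$. Average over all subsets of $\{1,\dots,|\Lambda_R|\}$, taking $T$ to be the union of the trees with those numbers. By (7), we may replace $\theta_T\rho_L$ with $\Gamma_p^{\theta_T\zeta}$. Whatever $\zeta$ is, this average makes $\theta_T\zeta$ a uniform ground state on $\Lambda_R$. This proves the convergence.

For metastates, fix $G$ and $\Phi$. At each $(\lambda,\beta)$, choose $L\ge\lambda$ for which the finite-volume expectation is within $1/\lambda$ of the metastate expectation. The result just proved then applies. ∎

This proof uses only (F1)–(F3) and uniqueness of the infinite cluster, so it also holds on finite-range lattices. By [8,18], for sufficiently spread-out models in $d=7$, the limit along the scaling of [4] is uniform on a continuum of pairs.

### G. The metastate of Model B

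*Proof of Theorem 3(b).* Put $a_k=p_c+(1-p_c)/k$. For each site $x$, let $x_k$ be the first site at least $k$ steps along its ray that lies in $\mathcal C_{a_k}$.

The infinite cluster is unique. We can therefore choose $R_k$ so that, with probability at least $1-1/k$, all the sites $x_k$ with $x\in\Lambda_k$ are joined by $a_k$-open paths inside $\Lambda_{R_k}$. Let $N_k$ be the number of bonds in that box. We require
$$\varphi\ge kN_k\quad\text{and}\quad-\varphi'\ge kN_k\qquad\text{on }(p_c,a_k].\tag{8}$$
The intervals in (3) and (8) shrink to $p_c$. Hence one locally bounded function $s$ enforces all our requirements.

By (4) and (8), the probability that some $a_k$-open bond in $\Lambda_{R_k}$ is resonant is at most $(\log3)/k$. If none is, (5) shows that each takes its preferred value except with Gibbs probability at most $1/(kN_k)$. For $x,y\in\Lambda_k$ and $L>R_k$, it follows that
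$$E\big[1-|\rho_L(\sigma_{x_k}\sigma_{y_k})|\big]\le5/k.\tag{9}$$

Let $\Gamma$ be a subsequential limit of $\rho_L$. It is a flip-symmetric Gibbs state, and it satisfies (9). Multiply $\sigma_{x_k}$ by the signs along the ray from $x$ to $x_k$. By part (a), the result converges $\Gamma$-almost surely to $\eta_x(\sigma)$. Letting $k\to\infty$ in (9) gives
$$\big|\Gamma\big(\eta_x(\sigma)\eta_y(\sigma)\big)\big|=1\quad\text{for all }x,y,\text{ almost surely}.\tag{10}$$
So $\Gamma=\frac12(\rho^\eta+\rho^{-\eta})$ for a random pair $\pm\eta$.

To find the law of this pair, take a joint subsequential limit $(\Gamma,\Gamma',\Gamma'')$ of the three measures of Section IV E. Bonds between different trees have finite couplings, by (F2). Hence $\Gamma'$ has a bounded positive density with respect to $\Gamma$, and it selects the same pair. By (6), $\Gamma''$ selects $\pm\theta_S\eta$.

Given the labels and the signs inside $\Lambda_R$, the law of $\pm\eta$ on $\Lambda_R$ is therefore invariant under reversal of any union of trees. It is thus uniform. Letting $R\to\infty$ identifies every subsequential limit. ∎

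*Proof of the Corollary.* The counts follow from Theorem 3(a) and Section II A.

Let $\eta,\eta'$ be independent uniform ground states. Given the labels, a bond between different trees has $\eta_e\ne\eta'_e$ with probability $1/2$. Two such events are independent unless the bonds join the same pair of trees. Under (MF), the probability of that tends to zero with the distance between the bonds.

A variance bound and the ergodic theorem now show that $\eta$ and $\eta'$ have disagreement density $\iota/2$. Samples of the corresponding states have disagreement density at least $\iota/2-4\delta>0$. ∎

## V. Disordered ferromagnets

Theorems 1 and 3(a) hold for every choice of signs, including $\epsilon\equiv1$. Whenever $F$ is connected, the ferromagnetic Model B therefore has exactly two pure states, even with coupling-dependent boundary conditions. For this model, that confirms the loss of interface states at strong disorder suggested in [4].

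When $F$ has infinitely many trees, the ferromagnet has a continuum of pure states. Its free and periodic metastates nevertheless contain only one pair. Indeed, the proof of (10) does not use the randomness of the signs. Griffiths' inequality makes the expectations in (10) nonnegative, so $\eta$ is constant.

The ferromagnet and the spin glass thus have equally many pure states. It is the random signs, through (6), that spread the spin glass metastate over them.

## VI. Discussion

The argument of [4] has two inputs: the number of trees, and a principle that carries this number to positive temperature. For Model B the principle holds exactly. It holds at all $\beta\ge1$ simultaneously, so the disorder-dependent exceptional temperatures considered in [4] do not occur in that range.

For ordinary EA models, Theorem 1 proves the principle in terms of densities. If the forest is connected, any incongruence at large $\lambda$ and low temperature has arbitrarily small density. Showing that this density is zero at finite $\lambda$ would require control of the spins on $\mathcal C_q$, which our method does not provide.

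If the forest is disconnected and $p>p_c$, the limit in Theorem 2 is random even when the disorder is given. This does not by itself imply many pairs at finite $\lambda$. It does show that a unique pair, if there is one, cannot converge in probability as $\lambda\to\infty$. Under (MF), this already happens in seven dimensions.

## References

1. D. S. Fisher and D. A. Huse, Phys. Rev. Lett. **56**, 1601 (1986).
2. M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).
3. C. M. Newman and D. L. Stein, Phys. Rev. Lett. **76**, 4821 (1996); Phys. Rev. E **55**, 5194 (1997).
4. C. M. Newman and D. L. Stein, *Realistic spin glasses below eight dimensions: a highly disordered view*, Phys. Rev. E **63**, 016101 (2001).
5. C. M. Newman and D. L. Stein, Phys. Rev. Lett. **72**, 2286 (1994); J. Stat. Phys. **82**, 1113 (1996).
6. M. Cieplak, A. Maritan and J. R. Banavar, Phys. Rev. Lett. **72**, 2320 (1994).
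7. T. S. Jackson and N. Read, Phys. Rev. E **81**, 021130 (2010).
8. T. Bai, C. Gu and Y. Peres, *The minimal spanning forest is disconnected in high dimensions*, arXiv:2612.09960.
9. N. Read, Phys. Rev. E **90**, 032142 (2014).
10. L. Makowiec, *Observables of random spanning trees in random environment*, arXiv:2507.07702.
11. O. L. White and D. S. Fisher, Phys. Rev. Lett. **96**, 137204 (2006).
12. *The local overlap law for the Edwards-Anderson model in high dimension*, arXiv:2612.47098.
13. Y. R. Pei, *Positive-temperature spin-glass order on the three-dimensional Migdal-Kadanoff lattice*, arXiv:2609.38220.
14. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
15. G. Kozma and S. Nitzan, arXiv:2401.12397; A. Blanc-Renaudie, arXiv:2610.10502; Y. Feng, arXiv:2612.24674, Theorem 1.
16. R. Lyons, Y. Peres and O. Schramm, Ann. Probab. **34**, 1665 (2006).
17. J. T. Chayes, L. Chayes and C. M. Newman, Commun. Math. Phys. **101**, 383 (1985); K. S. Alexander and S. A. Molchanov, J. Stat. Phys. **77**, 627 (1994).
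18. T. Hara, R. van der Hofstad and G. Slade, Ann. Probab. **31**, 349 (2003); R. Fitzner and R. van der Hofstad, Electron. J. Probab. **22**, no. 43 (2017).
19. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
20. G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. Lond. A **430**, 439 (1990).
21. J.-B. Gouéré, Ann. Probab. **36**, 1209 (2008).
22. J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
23. C. M. Newman and D. L. Stein, Phys. Rev. Lett. **87**, 077201 (2001).
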